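\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\IH}{\mathbb{H}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\Ii}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Var}{\mathrm{Var}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

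\title{The critical entropy exponent for empirical processes\\ of locally stationary processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how large a class of H\"older functions may be if its empirical process is to satisfy a functional central limit theorem under polynomially decaying functional dependence. The answer depends on the dimension of the observations and on their regularity in time. In the bracketing integral of Phandoidaen and Richter we weaken the singularity of the weight and lower the power $1/2$ of the entropy. Counterexamples show that the resulting critical exponent cannot be raised, except possibly on one boundary where it jumps. For general classes under minimal moments we also find the exact entropy condition. The main tool is a maximal inequality obtained by a recursion on the number of innovations that are held fixed.
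\end{abstract}

\section{Introduction}

Bracketing entropy is a standard criterion for the weak convergence of empirical processes. For independent data, Ossiander \cite{oss} requires that the square root of the $L^2$ bracketing entropy be integrable. An entropy of order $t^{-\gamma}$ is thus admissible if $\gamma<2$. Versions under absolute regularity go back to \cite{dmr}, and \cite{deb} studies the trade-off between mixing rate and entropy. Recent work treats strongly mixing sequences \cite{dkmw} and nonstationary mixing arrays \cite{palm,scholze}.

Many time series models are easier to handle with the functional dependence measure of Wu \cite{wu}. Let $\eps_i$, $i\in\Z$, be i.i.d.\ random vectors, $\xi_i=(\eps_i,\eps_{i-1},\dots)$ and $\sG_i=\sigma(\xi_i)$. We observe $X_i=J_{i,n}(\xi_i)\in\R^d$. A superscript $*(i-k)$ indicates that $\eps_{i-k}$ has been replaced by an independent copy, and
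\[
\delta_\nu(k):=\sup_{i,n}\big\|X_i-X_i^{*(i-k)}\big\|_\nu .
\]
With $Z_i=(X_i,X_{i-1},\dots)$, the empirical process is
\[
\G_n(f):=\frac1{\sqrt n}\sum_{i=1}^n\Big\{f\big(Z_i,\tfrac in\big)-\E f\big(Z_i,\tfrac in\big)\Big\},\qquad f\in\sF .
\]

The reference result in this setting is the functional central limit theorem of Phandoidaen and Richter \cite[Theorem 2.3]{pr} for locally stationary processes (cf.\ \cite{drw} for this notion). For Lipschitz functions of $X_i$ and $\delta_2(k)=O(k^{-\alpha})$, $\alpha>1$, it requires
\begin{equation}\label{old}
\int_0^1t^{-1/\alpha}\,\IH(t)^{1/2}\,dt<\infty ,
\end{equation}
where $\IH$ is the $L^2$ bracketing entropy. This allows $\gamma<2-2/\alpha$. The extension to nonsmooth functions in \cite{pr2} adds a logarithmic factor, and the same entropy condition underlies the recent Banach space theorem of \cite{hr}. For stationary data and the Lipschitz ball on the real line, $L^1$-valued limit theorems are also available \cite{dede,cuny}.

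Our contributions are as follows.
\begin{itemize}
\item We prove a functional central limit theorem in which the power of the entropy is in general \emph{smaller than} $1/2$. For stationary data in dimension $d\ge2$ with $\delta_\nu(k)=O(k^{-\alpha})$, $\nu>2$, condition \eqref{old} is replaced by
\[
\int_0^1t^{-\frac1{2\alpha-1}}\,\IH(t)^{\frac12-\frac1{d(2\alpha-1)}}\,dt<\infty .
\]
In the plane, every $\gamma<2$ is admissible as soon as $\alpha>1$.
\item We identify the critical exponent $\gamma^*$ in terms of the dimension, the decay rate, the number of moments and the H\"older exponents in space and time. It can be strictly smaller for locally stationary processes than for stationary ones.
\item For the general classes of \cite{pr} under minimal moments, we give a weaker entropy condition and show that it is exact.
\end{itemize}

The gain has a simple source. Once the last $m$ innovations are fixed, $X_i$ stays close to one point. Long memory can therefore only act through the restriction of the class to a small ball, and this restriction has small entropy. We split sums into a martingale part and a conditional expectation, as in \cite{pr2}, but repeat this step on ever smaller balls. Instead of truncating, we chain with nonpositive functions only. Their sums have sub-Gaussian upper tails, a fact known for independent variables from \cite{maurer}.

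Section \ref{sec_main} states the main results. Section \ref{sec_clt} deals with finite-dimensional convergence, and Section \ref{sec_max} with maximal inequalities and tightness. Section \ref{sec_ex} gives applications and Section \ref{sec_conc} concludes. The remaining proofs are in the Appendix.

We use the maximum norm $|\cdot|$ on $\R^d$ and put $[h]_s:=\sup_{x\ne x'}|h(x)-h(x')|/|x-x'|^s$. A function $f$ is identified with the array $f_i=f(Z_i,i/n)$. For any array $g_i=g_i(\xi_i)$, $i\le n$, we define $\G_n(g)$ as above and
\[
\|g\|_{2,n}^2:=\frac1n\sum_{i=1}^n\E g_i^2,\qquad \Pi_qg_i:=\E[g_i\mid\eps_i,\dots,\eps_{i-q+1}].
\]
By $\IH_n(t)$ we denote the logarithm of the least number of brackets of $\|\cdot\|_{2,n}$-size at most $t$ that cover $\sF$. Classes are taken to be countable; for H\"older classes this is no restriction, by Lemma \ref{lem_ball}. Constants $c,C>0$ may change from line to line and depend only on the parameters and constants in the assumptions.

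\section{A functional central limit theorem and its critical exponent}\label{sec_main}

\begin{assum}\label{assH}
Let $s,\varsigma\in(0,1]$, $\nu>2s$ and $\alpha>0$ satisfy
\[
A:=s\Big(\alpha-\frac1{\nu\wedge2}\Big)>\frac12 .
\]
\begin{enumerate}
\item[(i)] We have $\|X_i\|_\nu\le C$ and $\delta_\nu(k)\le C(k+1)^{-\alpha}$. There are stationary processes $\tilde X_i(u)=J(\xi_i,u)$, $u\in[0,1]$, with
\[
\|X_i-\tilde X_i(i/n)\|_\nu\le Cn^{-\varsigma},\qquad\|\tilde X_i(u)-\tilde X_i(u')\|_\nu\le C|u-u'|^\varsigma .
\]
\item[(ii)] $\sF=\{(z,u)\mapsto D_n(u)h(z_0):h\in\sH\}$, where $[h]_s\le1$ and $|h(0)|\le1$ for $h\in\sH$.
\item[(iii)] Either $D_n=1$ (global case), or $D_n(u)=B_n^{-1/2}K((u-u_0)/B_n)$ (local case). Here $K\ge0$ is Lipschitz with compact support, $u_0\in(0,1)$, $B_n\to0$ and $nB_n\to\infty$.
\end{enumerate}
\end{assum}

Let $\Lambda$ be Lebesgue measure on $[0,1]$ in the global case, and the point mass of size $\int K^2$ at $u_0$ in the local case. Put $\tau:=1/(s\varsigma)$. In the stationary case, where $J_{i,n}$ does not depend on $(i,n)$, put $\tau:=0$ instead. We call $b$ \emph{admissible} if
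\[
0\le b\le\min\{s/d,1/2\}\qquad\text{and}\qquad a:=A(1-b\tau)>1/2 ,
\]
and we then set
\begin{equation}\label{pk}
\kappa:=1-\frac1{2a},\qquad p:=\frac12-\frac b{2a}.
\end{equation}

\begin{thm}\label{main}
Let Assumption \ref{assH} hold. Suppose that for some admissible $b$,
\begin{equation}\label{cond}
\lim_{\sigma\to0}\limsup_{n\to\infty}\int_0^\sigma t^{\kappa-1}\,\IH_n(t)^p\,dt=0 .
\end{equation}
Then $[\G_n(D_nh)]_{h\in\sH}$ converges weakly in $\ell^\infty(\sH)$ to a tight centered Gaussian process $\G$ with
\begin{equation}\label{cov}
\Cov(\G(h),\G(h'))=\int\Gamma_{h,h'}\,d\Lambda,\qquad\Gamma_{h,h'}(u):=\sum_{j\in\Z}\Cov\big(h(\tilde X_0(u)),h'(\tilde X_j(u))\big).
\end{equation}
\end{thm}

Functions of finitely many lags are covered by stacking the lags into one vector. Functions that are also $s$-H\"older in time are covered by adding $i/n$ as a coordinate.

\subsection{Form of the entropy condition}

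If $\sup_n\IH_n(t)=O(t^{-\gamma})$, then \eqref{cond} holds for $\gamma<\kappa/p$. With $\gamma_0:=2-1/A$, a short calculation gives
\[
\frac\kappa p=\frac{2a-1}{a-b}=\gamma_0+\frac{b(\gamma_0-\tau)}{a-b}.
\]
The value $b=0$ is always admissible. If $\tau<\gamma_0$, so is $b=\min\{s/d,1/2\}$, because then $a>A(1-\gamma_0/2)=1/2$. We therefore define
\[
\gamma^*:=\begin{cases}2-1/A,&\tau\ge\gamma_0,\\[1mm]\dfrac{2a-1}{a-b}\ \text{ with }b=\min\{s/d,1/2\},&\tau<\gamma_0 .\end{cases}
\]

\begin{cor}\label{cor_exp}
If Assumption \ref{assH} holds and $\sup_n\IH_n(t)=O(t^{-\gamma})$ for some $\gamma<\gamma^*$, then the conclusion of Theorem \ref{main} holds.
\end{cor}

Table \ref{tab} compares the conditions for Lipschitz functions.

\begin{table}[h]
\centering\small
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{l|c|c|c}
&integrand&bound on $\gamma$&$\alpha=2$, $d=3$\\\hline\hline
\cite[Theorem 2.3]{pr}&$t^{-\frac1\alpha}\IH^{\frac12}$&$2-\frac2\alpha$&$1$\\\hline
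general classes (Theorem \ref{general})&$t^{-\frac1{2\alpha-1}}\IH^{\frac12}$&$2-\frac2{2\alpha-1}$&$4/3$\\\hline
$\varsigma=1$, $\alpha>\frac32$: $a=(\alpha-\frac12)(1-\frac1d)$&$t^{-\frac1{2a}}\IH^{\frac12-\frac1{2ad}}$&$\frac{2a-1}{a-1/d}$&$3/2$\\\hline
stationary: $a=\alpha-\frac12$&$t^{-\frac1{2a}}\IH^{\frac12-\frac1{2ad}}$&$\frac{2a-1}{a-1/d}$&$12/7$
\end{tabular}
\caption{Entropy conditions for $s=1$, $d\ge2$ and $\alpha>1$. The last two rows come from Theorem \ref{main} with $\nu>2$.}\label{tab}
\end{table}

\subsection{Optimality}

Under Assumption \ref{assH} we always have $\sup_n\IH_n(t)=O(t^{-d/s})$, by Lemma \ref{lem_ball}. Exponents above $d/s$ therefore do not occur. We say that convergence \emph{fails} if $\sup_{f\in\sF}|\G_n(f)|$ is not bounded in probability.

\begin{thm}\label{sharp}
Fix parameters as in Assumption \ref{assH} and let $D_n=1$.
\begin{enumerate}
\item[(i)] Let $\gamma^*<\gamma<d/s$ and $(d,s,\tau)\ne(2,1,\gamma_0)$. Then there are a bounded process, stationary if $\tau=0$, and a class which satisfy Assumption \ref{assH} and $\sup_n\IH_n(t)=O(t^{-\gamma})$, and for which convergence fails.
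\item[(ii)] Let $\tau=0$, $s<1$, $\nu\le2$ and $b=s/d\le1/2$. Let $H\ge1$ be any nonincreasing function with $\int_0^1t^{\kappa-1}H(t)^p\,dt=\infty$. Then there is such a stationary example with $\IH_n=O(H)$.
\end{enumerate}
\end{thm}

Part (ii) shows that in its range the integral in \eqref{cond} is exact, including the power $p$. The case excluded in (i) is the boundary on which $\gamma^*$ jumps from $\gamma_0$ to $2$.

\subsection{General classes under minimal moments}

We now allow $f\in\sF$ to depend on the infinite past, on time and on $n$.

\begin{assum}\label{assG}
There is a summable sequence $\Delta$ such that for all $n,k\ge1$,
\[
\frac1n\sum_{i=1}^n\E\sup_{f\in\sF}\big|f_i-f_i^{*(i-k)}\big|^2\le\Delta(k)^2 .
\]
\end{assum}

Up to a constant factor, this follows from \cite[Assumption 2.2]{pr} when the weights are normalized as in the tightness proof there (cf.\ \cite[Lemma 7.3 and Corollary 4.5]{pr}). Put
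\[
\beta(q):=\sum_{k\ge q}\Delta(k),\qquad U(x):=\inf_{q\ge1}\big\{\sqrt q\,x+\beta(q)\big\}.
\]
The function $U$ is concave, continuous and strictly increasing, with $U(0)=0$.

\begin{thm}\label{general}
\begin{enumerate}
\item[(i)] Let Assumptions \ref{assG} and \ref{assR} hold, and suppose that
\[
\lim_{\sigma\to0}\limsup_{n\to\infty}\int_0^\sigma\IH_n(t)^{1/2}\,dU(t)=0 .
\]
Then $\G_n$ converges weakly in $\ell^\infty(\sF)$ to a tight centered Gaussian process with covariances $\lim_n\Cov(\G_n(f),\G_n(f'))$.
\item[(ii)] Let $s\in(0,1]$, let $\Delta>0$ be nonincreasing and summable, and let $H\ge1$ be nonincreasing with $\int_0^1H^{1/2}dU=\infty$. Then there are a stationary real process with $\|X_0\|_{2s}<\infty$ and $\delta_{2s}(k)^s\le C\Delta(k)$, and a class of functions $h(z_0)$ with $[h]_s\le1$, $h(0)=0$ and $\IH_n=O(H)$, for which convergence fails.
\end{enumerate}
\end{thm}

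For nonincreasing $\Delta$, the distance of \cite{pr} is, up to constants, $\inf_q\{q\|f\|_{2,n}+\beta(q)\}$. Part (i) thus replaces $q$ by $\sqrt q$. For geometric decay, the weight $\log(1/t)$ of \cite{pr} becomes $\sqrt{\log(1/t)}$, and by (ii) it cannot be dropped. For $\Delta(k)=k^{-s\alpha}$, the critical exponent is $2-1/A$ with $A=s\alpha-1/2$. So at $\nu=2s$ the dimension brings no gain, and the hypothesis $\nu>2s$ in Theorem \ref{main} cannot be removed.

\section{A central limit theorem for arrays}\label{sec_clt}

Let $F:=\sup_{f\in\sF}|f|$. The following conditions do not involve the rate of dependence.

\begin{assum}\label{assR}
\begin{enumerate}
\item[(i)] $\sup_n\|F\|_{2,n}<\infty$, and $\|F\Ii_{\{F>\eta\sqrt n\}}\|_{2,n}\to0$ for every $\eta>0$.
\item[(ii)] $\Cov(\G_n(f),\G_n(f'))$ converges for all $f,f'\in\sF$.
\item[(iii)] $\sF$ is totally bounded for a semimetric $\rho$, not depending on $n$, such that
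\[
\lim_{\eta\to0}\limsup_{n\to\infty}\sup_{\rho(f,f')\le\eta}\|f-f'\|_{2,n}=0 .
\]
\end{enumerate}
\end{assum}

In \cite{pr}, the local stationarity assumptions serve to establish (i) and (ii). Condition (iii), and the uniformity in $n$ of the entropy integral at $0$, are used there without being stated. They matter only if $\|\cdot\|_{2,n}$ depends on $n$. The functions $f_k(z,u)=\Ii_{\{k=n\}}z_0$, $k\ge1$, show that a condition like (iii) is then needed.

We treat two settings in parallel. Each comes with a set of arrays $\sL_n\supset\sF$, an exponent $p$ and a function $\Psi$.
\begin{itemize}
\item[(H)] Assumption \ref{assH} holds and $b$ is admissible. Here $\sL_n:=\{D_nh:[h]_s\le1\}$, $p$ is given by \eqref{pk}, and $\Psi(t):=t^\kappa$.
\item[(G)] Assumptions \ref{assG} and \ref{assR} hold. Here $\sL_n$ consists of the square integrable arrays with $|g_i-g_i^{*(i-k)}|\le\sup_{f\in\sF}|f_i-f_i^{*(i-k)}|$ a.s.\ for all $i$ and $k\ge1$. We put $p:=1/2$ and $\Psi:=U$.
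\end{itemize}
In both settings, $\sL_n$ contains $0$ and is closed under $g\mapsto-g$, under $(g,g')\mapsto(g-g')/2$, and under countable suprema of arrays dominated by $F$.

\begin{thm}\label{clt}
\begin{enumerate}
\item[(i)] In either setting, let $g^{n,1},\dots,g^{n,N}\in\sL_n$ be dominated by $F$, with $N$ fixed. Then $(\G_n(g^{n,j}))_{j\le N}$ is bounded in $L^2$. It is asymptotically centered Gaussian along every subsequence on which its covariance matrix converges.
\item[(ii)] In setting (H), Assumption \ref{assR} holds, and the limiting covariances are \eqref{cov}.
\end{enumerate}
\end{thm}

\section{Maximal inequalities and asymptotic tightness}\label{sec_max}

\subsection{Maximal inequalities}

The next result is the core of the paper. It has no remainder term and needs no bound on the supremum norm.

\begin{thm}\label{maxineq}
In either setting, let $\sK\subset\sL_n$ be a finite set of nonpositive arrays. Suppose that $1\vee\log|\sK|\le H$ and $\|g\|_{2,n}\le\sigma$ for all $g\in\sK$. Then
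\[
\E\max_{g\in\sK}\G_n(g)\le CH^p\Psi(\sigma).
\]
\end{thm}

\subsection{Asymptotic tightness}

Upper envelopes of nested cells decrease, so their differences are nonpositive. This is why the one-sided Theorem \ref{maxineq} suffices for chaining.

\begin{thm}\label{chain}
In either setting, let $\sigma>0$ and define $t_j$ by $\Psi(t_j)=2^{-j}\Psi(\sigma)$. Suppose that $H_j:=1+\IH_n(t_j)<\infty$ for all $j\ge0$. Then there are $l_f,u_f\in\sL_n$ with $-F\le l_f\le f\le u_f\le F$ and $\|u_f-l_f\|_{2,n}\le\sigma$, such that $(l_f,u_f)$ takes at most $\exp(\IH_n(\sigma))$ values and, for all $L\ge0$,
\[
\E\sup_{f\in\sF}\G_n(f-u_f)+\E\sup_{f\in\sF}\G_n(l_f-f)\le C\sum_{j=0}^LH_j^p\Psi(t_j)+2\sqrt n\,t_L .
\]
\end{thm}

\begin{cor}\label{equi}
In either setting, let $I(\sigma):=\limsup_n\int_0^\sigma(1+\IH_n)^p\,d\Psi$. Then
\[
\limsup_{n\to\infty}\E\sup_{\|f-f'\|_{2,n}\le\sigma}|\G_n(f)-\G_n(f')|\le CI(\sigma).
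\]
\end{cor}

Theorems \ref{main} and \ref{general}(i) now follow. Theorem \ref{clt} gives convergence of the finite-dimensional distributions. Corollary \ref{equi} and Assumption \ref{assR}(iii) give asymptotic equicontinuity for a totally bounded semimetric. It remains to apply \cite[Theorems 1.5.4 and 1.5.7]{vw}.

\section{Applications}\label{sec_ex}

In this section $s=\varsigma=1$ and $\nu>2$.

\begin{ex}[Smooth and convex functions]
Let $X_i\in[0,1]^d$. A ball of $C^r([0,1]^2)$, $r>1$, has entropy exponent $2/r$ \cite[Theorem 2.7.1]{vw}. Condition \eqref{old} requires $\alpha>r/(r-1)$, which is unbounded as $r\downarrow1$. By Corollary \ref{cor_exp}, $\alpha>3/2$ suffices for every $r>1$, and $\alpha>1$ suffices under stationarity.

Uniformly bounded and uniformly Lipschitz convex functions on $[0,1]^3$ have entropy exponent $3/2$ \cite[Corollary 2.7.10]{vw}. The requirement $\alpha>4$ from \eqref{old} becomes $\alpha>2$, and $\alpha>3/2$ under stationarity.
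\end{ex}

\begin{ex}[Wasserstein distance]
Let $D_n=1$ and let $\sH$ consist of all $1$-Lipschitz functions with $h(0)=0$. Then $W_n:=n^{-1/2}\sup_h\G_n(h)$ is the $1$-Wasserstein distance between the empirical measure and its expectation, and $\IH_n(t)\le Ct^{-d}$.

For $d=1$, $\sqrt nW_n$ converges in law if $\alpha>3/2$. For stationary processes $\alpha>1$ suffices, in line with \cite{cuny}. By Theorem \ref{sharp}(i), for each $\alpha\in(1,3/2)$ there is a bounded locally stationary process for which $\sqrt nW_n$ is not bounded in probability.

For $d\ge3$, suppose that $b=1/d$ is admissible. This means $(\alpha-\frac12)(1-\frac1d)>\frac12$, or $\alpha>1$ under stationarity. Apply Theorem \ref{chain} with a constant $\sigma$ for which one bracket suffices, and with $t_L$ of order $n^{-1/d}$. Since $\kappa-dp=1-d/2$, we obtain
\[
\E W_n\le Cn^{-1/d}.
\]
This is the rate for independent data \cite{fg}. Bounds with additional logarithmic factors for contracting Markov chains are given in \cite{kloeckner,riekert}.
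\end{ex}

\section{Conclusion}\label{sec_conc}

Under functional dependence, the admissible entropy of a H\"older class is not determined by the decay rate alone. With slightly more than the minimal moments, long memory only acts through the local complexity of the class. A trend in time can offset this gain, because it moves the process through many small balls. Two questions remain open here. We have not determined the critical exponent on the boundary $(d,s,\tau)=(2,1,\gamma_0)$. Outside the range of Theorem \ref{sharp}(ii), we show that the exponent in \eqref{cond} is optimal, but not that the integral itself is necessary.

\section{Appendix}

\subsection{Proofs of Section \ref{sec_clt}}

Put $\theta_m:=(m+1)^{-A}$ and $w(y):=(1+|y|)^{\nu/2}$, and let $\|\phi\|_w:=\sup_y|\phi(y)|/w(y)$.

\begin{lem}\label{lem_couple}
Let Assumption \ref{assH} hold and $m\ge0$. Let $\xi'$ arise from $\xi_0$ by replacing all but the first $m$ coordinates with independent copies. Then $\|J_{i,n}(\xi_0)-J_{i,n}(\xi')\|_\nu\le C\theta_m^{1/s}$. The same holds for $J(\cdot,u)$.
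\end{lem}

\begin{proof}
It suffices to prove the bound $C(\sum_{k\ge m}\delta_\nu(k)^{\nu\wedge2})^{1/(\nu\wedge2)}$. For $\nu\ge1$, the martingale differences $\Pi_{k+1}X_i-\Pi_kX_i$, $k\ge m$, have $L^\nu$-norm at most $\delta_\nu(k)$. Apply Burkholder's inequality ($\nu\ge2$) or the von Bahr--Esseen inequality ($\nu\le2$) to each coordinate. For $\nu<1$, replace the innovations one at a time and use the subadditivity of $|\cdot|^\nu$ and Fatou's lemma. The partial replacements converge in probability, because $J_{i,n}$ is a limit in probability of functions of finitely many coordinates. The last claim follows by letting $i/n\to u$.
\end{proof}

\begin{lem}\label{lem_ball}
Let $\nu>2s$ and $\sB:=\{\phi:\R^d\to\R:|\phi(0)|\le2,\ [\phi]_s\le2\}$. For every $t>0$, $\sB$ is covered by at most $\exp(Ct^{-d/s})$ balls of $\|\cdot\|_w$-radius $t$.
\end{lem}

\begin{proof}
On $\{|y|\le1\}$, the class $\sB$ has uniform entropy at most $Ct^{-d/s}$ \cite[Theorem 2.7.1]{vw}, and entropy zero for $t\ge4$. For $r\ge1$ we have $2^{-rs}\phi(2^r\cdot)\in\sB$, and $w\ge c2^{r\nu/2}$ on $\{2^{r-1}<|y|\le2^r\}$. This shell therefore contributes entropy at most $C(t2^{r(\nu/2-s)})^{-d/s}$, which is summable in $r$.
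\end{proof}

\begin{proof}[Proof of Theorem \ref{clt}]
We first show that
\[
\omega(q):=\sup_n\sup_{g\in\sL_n}\sum_{k\ge q}\|\Pi_{k+1}g-\Pi_kg\|_{2,n}\to0\qquad(q\to\infty).
\]
In setting (G), $\Pi_{k+1}g_i-\Pi_kg_i=\E[g_i-g_i^{*(i-k)}\mid\eps_i,\dots,\eps_{i-k}]$, so $\omega(q)\le\beta(q)$. In setting (H), Lemma \ref{lem_couple} gives $\|g-\Pi_mg\|_{2,n}\le C\theta_m$. By orthogonality and the Cauchy--Schwarz inequality, the terms with $m\le k<2m$ sum to at most $C\sqrt m\,\theta_m$. Hence $\omega(q)\le Cq^{1/2-A}$.

For fixed $k$, the variables $\Pi_{k+1}g_i-\Pi_kg_i$ are orthogonal in $i$. The variables $\Pi_qg_i$ are independent within each residue class modulo $q$. Therefore
\begin{equation}\label{approx}
\|\G_n(g-\Pi_qg)\|_2\le\omega(q),\qquad\|\G_n(\Pi_qg)\|_2\le\sqrt q\,\|g\|_{2,n}.
\end{equation}

(ii) We have $F_i\le D_n(i/n)(1+|X_i|^s)$, $\nu>2s$ and $\sup_uD_n(u)=o(\sqrt n)$. This gives Assumption \ref{assR}(i). Assumption \ref{assR}(iii) holds with $\rho(h,h')=\|h-h'\|_w$, by Lemma \ref{lem_ball}.

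Let $\Gamma^q(u)$ be defined like $\Gamma_{h,h'}(u)$, with $\Pi_q$ applied to both variables. The bound on $\omega$ also holds for $h(\tilde X_i(u))$, uniformly in $u$. Expanding into the differences $\Pi_{k+1}-\Pi_k$ shows that the series in \eqref{cov} converges absolutely and that $\Gamma^q\to\Gamma_{h,h'}$ uniformly. For fixed $q$, only pairs with $|i-i'|<q$ contribute to the covariance of $\G_n(\Pi_qD_nh)$ and $\G_n(\Pi_qD_nh')$. In these pairs, replace $X_i,X_{i'},D_n(i'/n)$ by $\tilde X_i(i/n),\tilde X_{i'}(i/n),D_n(i/n)$. By Assumption \ref{assH} the total error is $o(1)$. Since $\Gamma^q$ is continuous, the covariance equals
\[
\frac1n\sum_iD_n(i/n)^2\,\Gamma^q(i/n)+o(1)\longrightarrow\int\Gamma^q\,d\Lambda .
\]
Now let $q\to\infty$ and use \eqref{approx}.

(i) Boundedness in $L^2$ follows from \eqref{approx}. Let $g$ be a fixed linear combination of the $g^{n,j}$. The Lindeberg condition for $g$ is equivalent to $\sum_i\E(|g_i|/\sqrt n-\eta)_+^2\to0$ for all $\eta>0$. By Jensen's inequality it passes to $\Pi_qg$, and it is preserved by centering. A centered $q$-dependent array with the Lindeberg property, a bounded sum of variances and a convergent variance of the row sum is asymptotically normal \cite{orey}. Apply this along a further subsequence on which $\Var\,\G_n(\Pi_qg)$ converges for every $q$. Then let $q\to\infty$ in \eqref{approx} and use the Cram\'er--Wold device.
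\end{proof}

\subsection{Proof of Theorem \ref{maxineq}}

For $\lambda>0$ let $\varphi_\lambda(y):=(e^{\lambda y}-1)/\lambda$. On $(-\infty,0]$ this function is $1$-Lipschitz and satisfies
\begin{equation}\label{phi}
y\le\varphi_\lambda(y)\le\min\{0,\ y+\lambda y^2/2\}.
\end{equation}

\begin{lem}\label{lem_exp}
Let $m\ge0$, $q\ge1$ and let $S\subset\Z$ be finite. Let $Y_i(\iota)\le0$ be integrable and $\sG_{i-m}$-measurable, where $\iota$ takes at most $\exp(H)$ values. Then
\[
\E\max_\iota\sum_{i\in S}\Big\{Y_i(\iota)-\E\big[\varphi_\lambda(Y_i(\iota))\mid\sG_{i-m-q}\big]\Big\}\le\frac{qH}\lambda .
\]
\end{lem}

\begin{proof}
We have $\E[e^{\lambda Y_i}\mid\sG_{i-m-q}]\le\exp(\lambda\E[\varphi_\lambda(Y_i)\mid\sG_{i-m-q}])$. By successive conditioning, the sum $\Sigma(\iota)$ over one residue class modulo $q$ satisfies $\E e^{\lambda\Sigma(\iota)}\le1$. Jensen's inequality gives $\E\max_\iota\Sigma(\iota)\le H/\lambda$. Now add up the $q$ classes.
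\end{proof}

\paragraph{Setting (G).}
Put $\lambda=\sqrt{2qH/n}/\sigma$ and $\tilde g=\varphi_\lambda(g)\in\sL_n$. Lemma \ref{lem_exp} with $m=0$ and \eqref{phi} give
\[
\E\max_g\G_n(g)\le\sigma\sqrt{2qH}+\frac1{\sqrt n}\sum_{k\ge q}\E\max_g\Big|\sum_i\E\big[\tilde g_i-\tilde g_i^{*(i-k)}\mid\sG_{i-k}\big]\Big| .
\]
The inner summands $d_i(g)$ are martingale differences in $i$. Since $\ell^r$ is $2$-smooth with constant $\sqrt{r-1}$ \cite{pinelis}, the choice $r=2\vee H$ yields
\[
\E\max_g\Big|\sum_id_i(g)\Big|^2\le CH\sum_i\E\max_gd_i(g)^2\le CHn\Delta(k)^2 .
\]
Hence $\E\max_g\G_n(g)\le C\sqrt H(\sqrt q\,\sigma+\beta(q))$. Take the infimum over $q$.

\paragraph{Setting (H).}
Fix a nonempty set $S\subset\{1,\dots,n\}$ and put $N=|S|$. Let $T_m$ be the least power of two with $T_m\ge\theta_m^{-\tau}$. Let $\sI_m$ be the partition of $S$ according to which interval $((k-1)/T_m,k/T_m]$ contains $i/n$. These partitions become finer as $m$ grows. Write $\eta_i=(\eps_i,\dots,\eps_{i-m+1})$, and let $v$ denote a value of $\eta_i$.

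For each $I\in\sI_m$ there is a measurable function $\zeta_I$ with
\begin{equation}\label{center}
\|X_i-\zeta_I(\eta_i)\|_\nu\le C\theta_m^{1/s},\qquad i\in I .
\end{equation}
Indeed, fix $i_0\in I$. By Lemma \ref{lem_couple} and Fubini's theorem, there is a deterministic sequence $\bar\xi$ such that $\zeta_I(v):=J_{i_0,n}(v,\bar\xi)$ satisfies \eqref{center} for $i=i_0$. For the other $i\in I$, the norm $\|J_{i,n}(\xi_0)-J_{i_0,n}(\xi_0)\|_\nu$ vanishes if $\tau=0$, and is at most $CT_m^{-\varsigma}\le C\theta_m^{1/s}$ otherwise.

An \emph{$(m,H,\sigma)$-family} is a finite family of measurable functions $g_\iota(v,x,i)\le0$, with $x\in\R^d$ and $i\in S$, that has the following properties.
\begin{itemize}
\item $[g_\iota(v,\cdot,i)]_s\le1$, and $g_\iota(v,x,\cdot)$ is constant on each cell of $\sI_m$.
\item For each $v$, there are at most $\exp(H)$ distinct functions among the $g_\iota(v,\cdot,\cdot)$.
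\item $\|g_\iota\|^2:=N^{-1}\sum_{i\in S}\E g_\iota(\eta_i,X_i,i)^2\le\sigma^2$.
\end{itemize}
Define
\[
G^m(g):=\frac1{\sqrt N}\sum_{i\in S}\Big\{\E\big[g(\eta_i,X_i,i)\mid\sG_{i-m}\big]-\E g(\eta_i,X_i,i)\Big\},
\]
and let $\Phi_m(H,\sigma)$ be the supremum of $\E\max_\iota G^m(g_\iota)$ over all $(m,H,\sigma)$-families.

Since $\eta_i$ is independent of $\sG_{i-m}$, we have $G^m(g)=0$ whenever $g$ does not depend on $x$. Subtracting $g_\iota(v,0,i)$ thus shows $\Phi_m\le C\sqrt N$. Moreover, $G^m(g)\le\sqrt N\|g\|$ for $g\le0$. Hence $\Phi_m(H,\sigma)\le C\sqrt N\sigma^\kappa$, and
\[
R:=\sup_{m\ge0,\,H\ge1,\,\sigma>0}\ \frac{\Phi_m(H,\sigma)}{\sigma\sqrt{mH}+H^p\sigma^\kappa}<\infty .
\]
We show that $R\le C$.

\emph{Step 1: Fixing more innovations.} For $m'\ge m$,
\begin{equation}\label{step1}
\Phi_m(H,\sigma)\le\sigma\sqrt{2m'H}+\Phi_{m'}(H,\sigma).
\end{equation}
To see this, let $q=m'-m\ge1$ and $\lambda=\sqrt{2qH/N}/\sigma$. For fixed $v$, apply Lemma \ref{lem_exp} to
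\[
Y_i^v(\iota):=g_\iota\big(v,J_{i,n}(v,\xi_{i-m}),i\big).
\]
Then integrate over $v$ with respect to the law of $\eta_i$, using that a maximum of integrals is at most the integral of the maximum. With $\tilde g_\iota=\varphi_\lambda(g_\iota)$, this gives
\[
\E\max_\iota\sum_{i\in S}\Big\{\E\big[g_\iota(\eta_i,X_i,i)\mid\sG_{i-m}\big]-\E\big[\tilde g_\iota(\eta_i,X_i,i)\mid\sG_{i-m'}\big]\Big\}\le\frac{qH}\lambda .
\]
By \eqref{phi}, the sums of the expectations of $\tilde g_\iota$ and $g_\iota$ differ by at most $\lambda N\sigma^2/2$. Regarded as functions of $m'$ innovations, the $\tilde g_\iota$ form an $(m',H,\sigma)$-family. This proves \eqref{step1}.

\emph{Step 2: Chaining on a small ball.} For every $m$,
\begin{equation}\label{step2}
\Phi_m(H,\sigma)\le4\sum_{l\ge0}\Phi_m(H_l,\sigma_l),
\end{equation}
where
\[
H_l:=\min\{H,\,CT_m2^{ld/s}\},\qquad\sigma_0:=C\theta_m,\qquad\sigma_l:=C\min\{\sigma,\theta_m2^{-l}\}\quad(l\ge1).
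\]

Let $\sB_-:=\{\psi\in\sB:\psi\le0\}$. By Lemma \ref{lem_ball}, there are nested partitions $\mathcal P_l$ of $\sB_-$, with $\mathcal P_0$ trivial and $\log|\mathcal P_l|\le C2^{ld/s}$, whose cells have $\|\cdot\|_w$-diameter at most $C2^{-l}$. We form the cells from balls with centers in $\sB$, so that the functions below are measurable. Let $\psi^{[l]}$ be the pointwise supremum of the cell of $\psi$ in $\mathcal P_l$. Then
\begin{equation}\label{env}
0=\psi^{[0]}\ge\psi^{[1]}\ge\dots\ge\psi,\qquad[\psi^{[l]}]_s\le2,\qquad\psi^{[l]}-\psi\le C2^{-l}w .
\end{equation}

Fix $I\in\sI_m$ and $v$. Let $\mu$ be the average over $i\in I$ of the laws of $J_{i,n}(v,\xi_0)$, and write $\|\cdot\|_\mu$ for the $L^2(\mu)$-norm. Put
\[
\ell=\ell_I(v):=\theta_m^{1/s}+\Big(\int|x-\zeta_I(v)|^\nu\,\mu(dx)\Big)^{1/\nu},\qquad y:=\frac{x-\zeta_I(v)}\ell .
\]
By \eqref{center}, $\ell$ is finite outside a null set, which we ignore, and $\E\,\ell_I(\eta_i)^{2s}\le C\theta_m^2$. Also $\||y|^s\|_\mu\le1$ and $\|w(y)\|_\mu\le C$. For $i\in I$ define
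\[
\phi_\iota(y):=\ell^{-s}g_\iota(v,x,i),\qquad\chi_\iota:=\Ii_{\{\phi_\iota(0)<-2\}},\qquad\psi_\iota(y):=\phi_\iota(y)-\chi_\iota\big(\phi_\iota(0)+|y|^s\big).
\]
Then $\psi_\iota\in\sB_-$ and $\|\psi_\iota\|_\mu\le2\|\phi_\iota\|_\mu$. The inequality is trivial if $\chi_\iota=0$. If $\chi_\iota=1$, it follows from $\|\psi_\iota\|_\mu\le2$ and $\|\phi_\iota\|_\mu\ge1$. For each $L$ we have
\[
\phi_\iota=\chi_\iota\phi_\iota(0)+|y|^s-(1-\chi_\iota)|y|^s+\sum_{l=1}^L\big(\psi_\iota^{[l]}-\psi_\iota^{[l-1]}\big)+\big(\psi_\iota-\psi_\iota^{[L]}\big).
\]
Multiply by $\ell^s$ and regard each term as a function of $(v,x,i)$. Its squared norm $\|\cdot\|^2$ is the average of its squared $\|\cdot\|_\mu$-norm over $v$ and over the cells $I$, weighted by $|I|/N$.
\begin{itemize}
\item The first term does not depend on $x$, and the second does not depend on $\iota$. Neither contributes to $\E\max_\iota G^m$.
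\item For fixed $v$, the third term is determined by at most $T_m$ bits, and also by $g_\iota(v,\cdot,\cdot)$. It forms an $(m,H_0,\sigma_0)$-family.
\item For fixed $v$, the $l$-th link is determined by at most $T_m$ cells of $\mathcal P_l$, and also by $g_\iota(v,\cdot,\cdot)$. By \eqref{env} it is nonpositive, has H\"older constant at most $4$, and is bounded in modulus by $\ell^s\min\{|\psi_\iota|,C2^{-l}w\}$. Divided by $4$, it forms an $(m,H_l,\sigma_l)$-family.
\item The last term is nonpositive with norm at most $C2^{-L}$. It contributes at most $C\sqrt N2^{-L}$.
\end{itemize}
Letting $L\to\infty$ proves \eqref{step2}.

\emph{Step 3: Closing the recursion.} Given $(m,H,\sigma)$ and a constant $Q\ge2$, put
\[
m':=\big\lfloor Q^{1/a}\big(m+(\sigma H^b)^{-1/a}\big)\big\rfloor\ge m .
\]
Then
\begin{equation}\label{mprime}
\theta_{m'}T_{m'}^b\le2(m'+1)^{-a}\le\frac{2\sigma H^b}Q,\qquad\sigma\sqrt{m'H}\le Q^{\frac1{2a}}\big(\sigma\sqrt{mH}+H^p\sigma^\kappa\big).
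\end{equation}
We apply \eqref{step1}, and then \eqref{step2} at level $m'$. Let $x_l:=(T_{m'}/H)^b2^l$. Since $bd/s\le1$, we have $(H_l/H)^b\le C\min\{1,x_l\}$. By \eqref{mprime}, $\theta_{m'}2^{-l}\le2\sigma/(Qx_l)$. Therefore
\[
\Big(\frac{H_l}H\Big)^b\frac{\sigma_l}\sigma\le Cy_l,\qquad\text{where }y_0:=\frac1Q,\quad y_l:=\min\Big\{x_l,\frac1Q,\frac1{Qx_l}\Big\}\quad(l\ge1).
\]
Since $x_l$ doubles at each step, $\sum_ly_l\le CQ^{-1}\log Q$ and $\sum_ly_l^\kappa\le CQ^{-\kappa}\log Q$. Moreover, $H_l\le H$ and $p-b\kappa=1/2-b\ge0$. Hence
\[
\sigma_l\sqrt{H_l}\le Cy_l\,\sigma\sqrt H,\qquad H_l^p\sigma_l^\kappa\le Cy_l^\kappa\,H^p\sigma^\kappa .
\]
The definition of $R$ now gives
\[
\Phi_m(H,\sigma)\le\sigma\sqrt{2m'H}+CR\,(\log Q)\big(Q^{-1}\sigma\sqrt{m'H}+Q^{-\kappa}H^p\sigma^\kappa\big).
\]
With \eqref{mprime} and $\kappa=1-1/(2a)$, we obtain
\[
R\le2Q^{\frac1{2a}}+CRQ^{-\kappa}\log Q .
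\]
Since $\kappa>0$ and $R<\infty$, a sufficiently large constant $Q$ yields $R\le C$. In particular,
\begin{equation}\label{phi0}
\Phi_0(H,\sigma)\le CH^p\sigma^\kappa\qquad\text{uniformly in }S\text{ and }n .
\end{equation}

\emph{Step 4: The weights.} Write each element of $\sK$ as $D_nh$. Replacing $h$ by $h\wedge0$, we may assume $h\le0$. Let $S_r:=\{i:D_n(i/n)>r\}$ and $\bar D:=\sup_uD_n(u)$. Then $|S_0|\bar D^2\le Cn$ and $\sum_{i\in S_r}\E h(X_i)^2\le n\sigma^2/r^2$. Since $D_n(i/n)=\int_0^{\bar D}\Ii_{\{i\in S_r\}}dr$, \eqref{phi0} gives
\[
\sqrt n\,\E\max_{g\in\sK}\G_n(g)\le CH^p\int_0^{\bar D}|S_0|^{\frac{1-\kappa}2}\Big(\frac{\sqrt n\sigma}r\Big)^\kappa dr\le C\sqrt n\,H^p\sigma^\kappa .\tag*{$\square$}
\]

\subsection{Proofs of Theorem \ref{chain} and Corollary \ref{equi}}

\begin{proof}[Proof of Theorem \ref{chain}]
Intersecting the bracketings of sizes $t_0,\dots,t_j$ gives nested partitions of $\sF$. The $j$-th partition has at most $\exp(H_0+\dots+H_j)$ cells. Let $u_f^j\in\sL_n$ be the supremum of the $j$-th cell of $f$. Put $u_f:=u_f^0$, and let $l_f$ be the corresponding infimum. Then
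\[
f-u_f=\sum_{j=1}^L(u_f^j-u_f^{j-1})+(f-u_f^L),
\]
and all terms are nonpositive. The last one has norm at most $t_L$, so $\G_n(f-u_f^L)\le\sqrt n\,t_L$. The $j$-th link has norm at most $t_{j-1}$, and half of it lies in $\sL_n$. By Theorem \ref{maxineq} and the subadditivity of $x\mapsto x^p$, the links contribute at most
\[
C\sum_{j=1}^L(H_0+\dots+H_j)^p\,\Psi(t_{j-1})\le C\sum_{j=0}^LH_j^p\Psi(t_j).
\]
The same argument applies to $-\sF$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{equi}]
Suppose that $I(\sigma)<\infty$. We have $H_j^p\Psi(t_j)\le2\int_{t_{j+1}}^{t_j}(1+\IH_n)^pd\Psi$. Hence $H_0$ is bounded for large $n$, and for $L\to\infty$ the bound in Theorem \ref{chain} has limit superior at most $CI(\sigma)$. For $\|f-f'\|_{2,n}\le\sigma$ write
\[
f-f'=(f-u_f)+4g+(l_{f'}-f'),\qquad g:=(u_f-l_{f'})/4 .
\]
There are at most $\exp(2H_0)$ such arrays $g$. Their positive and negative parts $g^\pm$ lie in $\sL_n$, are dominated by $F$, and have norm at most $\sigma$. Theorem \ref{maxineq} gives $\E\max_g\G_n(-g^\pm)\le CH_0^p\Psi(\sigma)$.

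By Theorem \ref{clt}(i), the vector $(\G_n(g^+))_g$ is bounded in $L^2$ and all its subsequential limits are symmetric. Thus $\E\max_g\G_n(g^+)-\E\max_g\G_n(-g^+)\to0$, and so $\limsup_n\E\max_g\G_n(g)\le CI(\sigma)$. The claim follows because the set of pairs $(f,f')$ is symmetric.
\end{proof}

\subsection{Proof of Theorem \ref{sharp}}

By Theorem \ref{clt}, the finite-dimensional distributions in our examples converge to those of a Gaussian process $\G$. If $\sup_h|\G_n(h)|$ were bounded in probability, $\G$ would be a.s.\ bounded on the countable class $\sH$. Its supremum would then be integrable \cite[Appendix A.2]{vw}. It therefore suffices to show that $\E\sup_h\G(h)=\infty$. We use that the maximum of $\G$ over all subset sums of functions $\phi_1,\dots,\phi_N$ has expectation $c\sum_j\|\G(\phi_j)\|_2$. Countably many independent innovations can be encoded in one real variable.

\paragraph{The process.}
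Let $b_0:=s/d$. We specify \emph{digits} $Y_i^r(u)\in[0,1]$ for the \emph{slots} $r\ge1$. The $j$-th coordinate of $\tilde X_i(u)$ is
\[
\sum_{k\ge1}2^{-k}\,Y_i^{(k-1)d+j}(u),
\]
and $X_i:=\tilde X_i(i/n)$. Slot $r$ thus has a weight of order $2^{-r/d}$. Each slot is either random or a clock slot.

The digits in \emph{random slots} are independent stationary processes that do not depend on $u$. Fix $A'\ge A$, with $A'>A$ if $\nu>2$, and put $m_r:=2^{rb_0/A'}$.
\begin{itemize}
\item If $\nu\le2$, then at each time $Y_i^r$ is redrawn as a fair bit with probability $1/m_r$, and is kept otherwise. Its dependence measure is at most $C(m_r^{-1}e^{-k/m_r})^{1/\nu}$.
\item If $\nu>2$, then $Y_i^r:=0\vee(\frac12+4r^2V_i^r)\wedge1$, where $V^r$ is a standard Gaussian AR(1) process with coefficient $e^{-1/m_r}$. Its dependence measure is at most $Cr^2m_r^{-1/2}e^{-k/m_r}$.
\end{itemize}
After multiplication by $2^{-r/d}=m_r^{-A'/s}$, both bounds are at most $Cm_r^{-\alpha}e^{-k/(2m_r)}$. The $m_r$ grow geometrically, so summing the $(\nu\wedge1)$-th powers over $r$ gives $\delta_\nu(k)\le C(k+1)^{-\alpha}$. The law of $Y^r$ is invariant under $y\mapsto1-y$, and
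\begin{equation}\label{bits}
\IP\big(Y_0^r\notin\{0,1\}\big)\le\frac1{10r^2},\qquad\IP\big(\{Y_0^r,Y_j^r\}=\{0,1\}\big)\le\sqrt{j/m_r}.
\end{equation}
For $\nu>2$, the second bound holds because a sign change of $V^r$ has probability $\pi^{-1}\arccos(e^{-j/m_r})$. The underlying Markov chains are reversible with positive semidefinite transition operators, and so is their product. Hence \emph{every square integrable function of $\tilde X_i(u)$ has nonnegative autocovariances}.

A \emph{clock slot} $r$ of order $j$ carries a deterministic function of $u$ with Lipschitz constant $5r^22^j$. It equals the $j$-th binary digit of $u$ outside a set of measure $1/(5r^2)$, and is obtained by linear interpolation near the jumps. The union of these exceptional sets has measure less than $1/3$. We will ensure that $j\le r/\lambda$ for a fixed $\lambda>\varsigma d$. Then
\[
|\tilde X_i(u)-\tilde X_i(u')|\le C\sum_r2^{-r/d}r^22^{\varsigma r/\lambda}|u-u'|^\varsigma\le C|u-u'|^\varsigma ,
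\]
so Assumption \ref{assH}(i) holds. Without clock slots the process is stationary.

\paragraph{The functions.}
A \emph{window} consists of integers $P,M\ge0$ and $L\ge2d+8$ with $P+L=dk$, together with $M$ clock slots of orders $1,\dots,M$ among the first $P$ slots. We require that the slots $P+1,\dots,dk+2d$ are random.

Binary values of the first $dk$ digits label the dyadic cubes of side $2^{-k}$. For $\pi\in\{0,1\}^{M+L}$, let $O_\pi$ be the union of the open cubes whose label agrees with $\pi$ in the $M$ clock slots and in the slots $P+1,\dots,dk$. Put
\[
\phi_\pi(x):=2^{k(1-s)}\operatorname{dist}(x,\R^d\setminus O_\pi).
\]
Every sum $\psi$ of distinct $\phi_\pi$ takes values in $[0,2^{-ks}]$ and satisfies
\begin{equation}\label{hol}
|\psi(x)-\psi(x')|\le\min\big\{2^{k(1-s)}|x-x'|,\,2^{-ks}\big\}\le|x-x'|^s .
\end{equation}

\begin{lem}\label{lem_window}
For every window, $\sum_\pi\|\G(\phi_\pi)\|_2\ge c\,2^{-ks}(m_P2^{M+L})^{1/2}$.
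\end{lem}

\begin{proof}
Write $\pi\sim u$ if the clock part of $\pi$ consists of the first $M$ binary digits of $u$. Fix $u$ outside the exceptional sets and let $0\le j\le cm_P$. Consider the event that all random digits are binary at the times $0$ and $j$, and that those in slots $r>P$ agree at these two times. By \eqref{bits}, it has probability at least $1/2$ if $c$ is small. Conditionally on this event, the digits in the slots $P+1,\dots,dk+2d$ are independent fair bits.

Suppose that the first $dk$ digits are binary and match $\pi$, that the next $d$ digits are $0$, and that the following $d$ digits are $1$. Then $\phi_\pi\ge2^{-ks}/4$ at the corresponding point. Hence, for each of the $2^L$ patterns $\pi\sim u$,
\[
\E\big[\phi_\pi(\tilde X_0(u))\,\phi_\pi(\tilde X_j(u))\big]\ge2^{-2ks-L-2d-5}.
\]
Since $\sum_\pi\phi_\pi\le2^{-ks}$, at least half of these patterns satisfy $\E\phi_\pi(\tilde X_0(u))\le2^{1-ks-L}$. For them, the autocovariance at lag $j$ is at least $c2^{-2ks-L}$, because $L\ge2d+8$. All other autocovariances are nonnegative. With $\Gamma_\pi:=\Gamma_{\phi_\pi,\phi_\pi}$ we obtain
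\[
\sum_{\pi\sim u}\Gamma_\pi(u)^{1/2}\ge c\,2^{-ks}(m_P2^L)^{1/2}.
\]
The set $\{u:\pi\sim u\}$ has measure $2^{-M}$. By \eqref{cov} and the Cauchy--Schwarz inequality,
\[
\|\G(\phi_\pi)\|_2\ge2^{M/2}\int_{\{u:\pi\sim u\}}\Gamma_\pi(u)^{1/2}du .
\]
Summing over $\pi$ proves the claim.
\end{proof}

\paragraph{Proof of (i).}
We choose $x>0$ and $y$, with $y=0$ if $\tau=0$ and $0<y<\min\{1,b_0\tau\}$ otherwise, such that
\begin{equation}\label{xy}
x+y<\gamma b_0(1+x),\qquad\frac{x+y}2+\frac{b_0}{2A}>b_0(1+x).
\end{equation}
If $\tau>\gamma_0$, take $b_0\gamma_0<y<b_0\min\{\gamma,\tau\}$ and $x$ small.

If $\tau\le\gamma_0$, then $b_0<1/2$. Indeed, suppose that $b_0\ge1/2$. Then $\tau<\gamma_0$ would give $\gamma^*=2\ge d/s$. If $\tau=\gamma_0$, then $1/s\le\tau=\gamma^*<d/s$ forces $(d,s)=(2,1)$, which is excluded. Now take $y=b_0\tau$ and $x=b_0(\gamma_0-\tau)/(1-2b_0)$. The second relation in \eqref{xy} is then an equality, and $x+y=\gamma^*b_0(1+x)$. Increase $x$ slightly, and afterwards decrease $y$ slightly if $\tau>0$. This gives \eqref{xy}.

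Fix $A'>A$ such that \eqref{xy} also holds with $A'$. If $\tau>0$, fix $\lambda$ with $\max\{1,\varsigma d\}<\lambda<1/y$. This is possible since $b_0\tau=1/(\varsigma d)$.

We construct infinitely many windows inductively. Suppose that the earlier windows only involve slots up to $r_0$. Take $P$ large, $M=\lfloor yP\rfloor$, and $L=xP+O(1)$ such that $d$ divides $P+L$. Use the slots $r_0+\lceil\lambda j\rceil$, $1\le j\le M$, as clock slots of order $j$. They are distinct, and at most $P$ if $P$ is large. All slots that never become clock slots are random.

Since $ks=b_0(P+L)$, \eqref{xy} shows that $M+L\le\gamma ks$ for large $P$, and that the lower bound in Lemma \ref{lem_window} tends to infinity. Let $\sH$ consist of all sums of distinct $\phi_\pi$ from a single window. Then $\E\sup_h\G(h)=\infty$, and $[h]_s\le1$ by \eqref{hol}. The windows with $2^{-ks}\le t$ are covered by the bracket $[0,t]$. There are $O(1+\log(1/t))$ other windows, and each contributes at most $2^{t^{-\gamma}}$ functions. Hence $\sup_n\IH_n(t)=O(t^{-\gamma})$.

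\paragraph{Proof of (ii).}
Let all slots be random and $A'=A=a$. Put $t_k:=2^{-ks}$ and
\[
N_k:=\min\big\{2^{dk},\,H(t_k)-H(t_{k-1})\big\},\qquad k\ge1 .
\]
The divergence of the integral and the subadditivity of $x\mapsto x^p$ give
\[
\sum_kt_k^\kappa\big(H(t_k)-H(t_{k-1})\big)^p=\infty .
\]
Since $t_k^\kappa2^{dkp}\ge1$, also $\sum_kt_k^\kappa N_k^p=\infty$. Dropping the indices with $N_k<2^{2d+8}$ does not change this.

For each remaining $k$, use the window with $M=0$, $L=\lfloor\log_2N_k\rfloor$ and $P=dk-L$. For this window, the lower bound in Lemma \ref{lem_window} equals $c\,t_k^\kappa2^{Lp}$. Let $\sH$ consist of all finite sums of distinct $\phi_\pi$ from all these windows, multiplied by a small constant. Then $\E\sup_h\G(h)=\infty$. Summing the middle expression in \eqref{hol} over $k$ gives $[h]_s\le1$, because $s<1$. For $t_{k+1}\le t<t_k$, fixing the summands of levels at most $k$ determines a bracket of width at most $t$. Therefore $\IH_n(t)\le\sum_{k'\le k}N_{k'}\le H(t)$.\hfill$\square$

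\subsection{Proof of Theorem \ref{general}(ii)}

Let $q(t)$ be the largest $q\ge1$ with $\sqrt q\Delta(q)\ge t$, and $q(t):=1$ if there is none. For $k>q(x)$ we have $\Delta(k)=k^{-1/2}\int_0^x\Ii_{\{t\le\sqrt k\Delta(k)\}}dt$. Taking $q=q(x)+1$ in the definition of $U$ therefore gives
\[
U(x)\le4\int_0^x\sqrt{q(t)}\,dt .
\]
Put $a_k:=2^{-k}$ and $q_k:=q(a_k)$ for $k\ge0$. Since $H$ is nonincreasing, it follows that $\sum_ka_k\sqrt{q_kH(a_k)}=\infty$.

The function $H$ is unbounded, so $l(k):=\lfloor\log_2H(a_k)\rfloor$ takes each value finitely often. For each such value $l$ and each $j\ge0$ put
\[
d_{l,j}:=\sum_{k:\,l(k)=l}a_kq_k^{-1/2}\,\Ii_{\{j<q_k\}}.
\]
If $q_k>j\ge1$, then $a_kq_k^{-1/2}\le\Delta(q_k)\le\Delta(j)$. These terms at least halve when $k$ increases by one. Hence
\begin{equation}\label{dlj}
\sum_ld_{l,j}\le2\Delta(j)\quad(j\ge1),\qquad\Big(\sum_jd_{l,j}^2\Big)^{1/2}\le\sum_{k:\,l(k)=l}a_k .
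\end{equation}

For each $l$ introduce $2^l$ \emph{marks} $\iota$. Let $B_{\iota,i}$, $i\in\Z$, be independent Bernoulli variables with parameter $\varrho_\iota$, and put
\[
x_\iota:=(2^l\varrho_\iota)^{-1/2},\qquad V_{\iota,i}:=x_\iota\max_jd_{l,j}B_{\iota,i-j},\qquad X_i:=\max_\iota V_{\iota,i}^{1/s}.
\]
Choose the $\varrho_\iota$ successively so small that $\sum_\iota\varrho_\iota\#\{j:d_{l,j}>0\}\le1/2$, and that every positive value of $V_{\iota,i}$ exceeds four times all values of the earlier marks.

By \eqref{dlj}, $\E|X_0|^{2s}\le\sum_{l,j}d_{l,j}^2<\infty$. If replacing the innovation at lag $j$ changes $X_i$, then the larger of the two maxima is attained at that lag. So $\delta_{2s}(j)^{2s}\le2\sum_ld_{l,j}^2\le8\Delta(j)^2$ for $j\ge1$.

Let $[z_\iota,z_\iota']$ be the smallest interval containing the positive values of $V_{\iota,i}$. Let $\psi_\iota$ equal the identity on this interval, vanish outside $[z_\iota/2,2z_\iota']$, and be linear in between. The $\psi_\iota$ are $2$-Lipschitz and have disjoint supports. Put $h_\iota(x):=\psi_\iota(|x|^s)/2$, and let $\sH$ consist of all finite sums of distinct $h_\iota$. Then $[h]_s\le1$ on $\sH$. Moreover, $h_\iota(X_i)$ equals $V_{\iota,i}/2$ if $V_{\iota',i}=0$ for all later marks $\iota'$, and equals $0$ otherwise.

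For $a_k\le t<a_{k-1}$, fix the summands with $l\le l(k-1)$. By \eqref{dlj}, the remaining ones have an envelope of norm at most $\frac12\sum_{k'\ge k}a_{k'}\le t$. Hence $\IH_n(t)\le2H(t)$. Thus setting (G) applies with a multiple of $\Delta$, and Theorem \ref{clt} yields a Gaussian limit $\G$ of the finite-dimensional distributions.

Switching $B_{\iota,i}$ from $0$ to $1$ decreases no $h_\iota(X_{i'})$. It raises $h_\iota(X_{i+j})$ by $x_\iota d_{l,j}/2$ if no other Bernoulli variable contributes to $X_{i+j}$, and this has probability at least $1/2$. Bessel's inequality for the standardized variables $B_{\iota,i}$ now gives
\[
\Var\,\G(h_\iota)\ge c\,\varrho_\iota x_\iota^2\Big(\sum_jd_{l,j}\Big)^2=c\,2^{-l}\Big(\sum_jd_{l,j}\Big)^2 .
\]
Consequently
\[
\sum_\iota\|\G(h_\iota)\|_2\ge c\sum_k2^{l(k)/2}a_k\sqrt{q_k}=\infty .
\]
Convergence therefore fails, by the argument at the beginning of the previous subsection.\hfill$\square$

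\begin{thebibliography}{99}\small
\bibitem{cuny} C. Cuny. Limit theorems under the Maxwell--Woodroofe condition in Banach spaces. arXiv:1403.0772.
\bibitem{drw} R. Dahlhaus, S. Richter and W. B. Wu. Towards a general theory for nonlinear locally stationary processes. \emph{Bernoulli} 25 (2019), 1013--1044.
\bibitem{deb} N. Deb and D. Mukherjee. Trade-off between dependence and complexity for nonparametric learning -- an empirical process approach. arXiv:2401.08978.
\bibitem{dede} S. Dede. An empirical central limit theorem in $L^1$ for stationary sequences. arXiv:0812.2839.
\bibitem{dkmw} J. Dedecker, M. Kroll, F. Merlev\`ede and M. Wendler. The empirical process of strongly mixing data. arXiv:2612.26461.
\bibitem{dmr} P. Doukhan, P. Massart and E. Rio. Invariance principles for absolutely regular empirical processes. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 31 (1995), 393--427.
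\bibitem{fg} N. Fournier and A. Guillin. On the rate of convergence in Wasserstein distance of the empirical measure. \emph{Probab. Theory Related Fields} 162 (2015), 707--738.
\bibitem{hr} F. Heinrichs and L.-A. Rodr\'iguez. A functional central limit theorem for locally stationary time series in Banach spaces. arXiv:2609.25791.
\bibitem{kloeckner} B. Kloeckner. Empirical measures: regularity is a counter-curse to dimensionality. arXiv:1802.04038.
\bibitem{maurer} A. Maurer. A bound on the deviation probability for sums of non-negative random variables. \emph{J. Inequal. Pure Appl. Math.} 4 (2003), Article 15.
\bibitem{orey} S. Orey. A central limit theorem for $m$-dependent random variables. \emph{Duke Math. J.} 25 (1958), 543--546.
\bibitem{oss} M. Ossiander. A central limit theorem under metric entropy with $L_2$ bracketing. \emph{Ann. Probab.} 15 (1987), 897--919.
\bibitem{palm} N. Palm and T. Nagler. Uniform central limit theorems for non-stationary processes via relative weak convergence. arXiv:2505.02197.
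\bibitem{pr} N. Phandoidaen and S. Richter. Empirical process theory for locally stationary processes. \emph{Bernoulli} 28 (2022), 453--480. Numbering as in arXiv:2007.05737.
\bibitem{pr2} N. Phandoidaen and S. Richter. Empirical process theory for nonsmooth functions under functional dependence. arXiv:2108.08512.
\bibitem{pinelis} I. Pinelis. Optimum bounds for the distributions of martingales in Banach spaces. \emph{Ann. Probab.} 22 (1994), 1679--1706.
\bibitem{riekert} A. Riekert. Convergence rates for empirical measures of Markov chains in dual and Wasserstein distances. arXiv:2101.06936.
\bibitem{scholze} F. A. Scholze and A. Steland. On the weak convergence of the function-indexed sequential empirical process and its smoothed analogue under nonstationarity. arXiv:2412.01635.
\bibitem{vw} A. W. van der Vaart and J. A. Wellner. \emph{Weak Convergence and Empirical Processes}. Springer, 1996.
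\bibitem{wu} W. B. Wu. Nonlinear system theory: another look at dependence. \emph{Proc. Natl. Acad. Sci. USA} 102 (2005), 14150--14154.
\end{thebibliography}

\end{document}
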